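# Spectral Jones–Wenzl projectors, one entry at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffregen and Willis proved that the infinite twist is a Jones–Wenzl projector in Khovanov spectra, and that this projector has a filtration lifting the Cooper–Krushkal recursion. We give a short proof by evaluating modules on crossingless matchings. In lowest quantum degree a crossing simply erases some of these entries, which proves convergence. The vanishing of the entries then forces the attaching maps of the filtration, so no coherent homotopies have to be constructed. We also give short proofs of their applications.

## 1. Statement

Let $\mathcal H_{2n}$ be the spectral arc algebra of Lawson, Lipshitz and Sarkar, and $\mathcal D_n$ its stable ∞-category of graded modules. All colimits are homotopy colimits. *Degree* means quantum degree, which $q$ shifts by one. *Dimension* means homological degree. Put $[2]M=qM\vee q^{-1}M$.

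We use the same symbol for an $(n,n)$-tangle diagram and its module, and write $MN$ for $M$ stacked above $N$. A *matching* is a diagram without crossings or circles. It has a *cup at $i$* if it joins the top points $i,i+1$, and a *cap at $i$* if it joins the bottom points $i,i+1$. The identity is $\mathbf 1$ and the Temperley–Lieb generators are $e_i$. The left-handed crossing is normalized as the cofiber of a saddle:
$$\sigma_i=\operatorname{cofib}(qe_i\to\mathbf 1).$$
A sequence $w_1,w_2,\dots$ in $\{1,\dots,n-1\}$ therefore gives braids $\beta_t=\sigma_{w_1}\cdots\sigma_{w_t}$ and maps $\mathbf 1=\beta_0\to\beta_1\to\cdots$.

Let $\mathcal N\subset\mathcal D_n$ be generated under shifts and colimits by the matchings other than $\mathbf 1$. Following [SW], a *spectral projector* is a map $\iota:\mathbf 1\to P$ such that:

- $\operatorname{cofib}(\iota)\in\mathcal N$;
- $PN\simeq0\simeq NP$ for all $N\in\mathcal N$;
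- $P$ is built from cells $q^j\Sigma^ra$, with $a$ a matching, and only finitely many cells have $j$ below any given bound.

We have $P_1=\mathbf 1$, so assume $n\ge2$. Put $\tau=\sigma_1\cdots\sigma_{n-1}$, and let $\mathscr X(T(n,\infty))$ be the colimit of the spectra of the closures of $\tau^m$.

**Theorem A.** *Suppose every index occurs infinitely often in $w$. Then $\beta_0\to\beta_1\to\cdots$ stabilizes in each degree, and its colimit is a spectral projector $P_n$. Spectral projectors are unique up to equivalence, and*
$$\operatorname{End}(P_n)\simeq q^n\mathscr X(T(n,\infty)).$$
*For the infinite twist, $\tau^{nk+r}\to P_n$ is an equivalence in degrees $\le 2nk+r$, for all $k,r\ge0$.*

Now put $Q=P_{n-1}\sqcup\mathbf 1$, the smaller projector with one extra strand on the right. Let $w_1,w_2,\dots$ repeat the Jucys–Murphy word
$$n-1,\dots,2,1,1,2,\dots,n-1,$$
and set $w_0=n$. Let $c_n=\mathbf 1$ and $c_j=e_{n-1}e_{n-2}\cdots e_j$, the matching with a cup at $n-1$ and a cap at $j$.

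The *Cooper–Krushkal sequence* has terms $C_t=q^{d_t}Qc_{w_t}$, where $d_0=0$, and maps $f_t:C_t\to C_{t-1}$ given as follows.

- If $w_t\ne w_{t-1}$, then $d_t=d_{t-1}+1$ and $f_t$ is the saddle.
- If $w_t=w_{t-1}$, then $d_t=d_{t-1}+2$ and $f_t=y-x$. Here $y$ is a dot on the cap and $x$ is a dot on the strand next to it. For $n=2$, take $x$ to be $(-1)^t$ times a dot on the cup.

**Theorem B.** *Put $F_t=Q\beta_t$ and $F_{-1}=0$. The following hold in modules over $\operatorname{End}(P_{n-1})$.*

1. *The $F_t$ filter the projector: $\operatorname{colim}F_t\simeq P_n$.*
2. *There are equivalences $F_t/F_{t-1}\simeq\Sigma^tC_t$.*
3. *They identify the attaching map $F_t/F_{t-1}\to\Sigma F_{t-1}/F_{t-2}$ with $\Sigma^tf_t$.*

*The equivalences in (2) are canonical: if the one for $t=0$ is the identity, then (3) determines their homotopy classes in $\mathcal D_n$.*

### Previous work

For chain complexes, the projector and its recursion are due to Cooper and Krushkal [CK], and the infinite twist model to Rozansky [R]. Willis [W] and Lobb, Orson and Schütz [LOS] proved stabilization for the spectra of closed diagrams. Islambouli and Willis [IW] treated general infinite braids, for complexes and for closed spectra.

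For spectral modules, Stoffregen and Willis proved Theorem A for the twist [SW, Theorem 1.2]. Theorem B is their first main result, in its precise form [SW, Theorems 1.3 and 6.8, and §5.2 for $n=2$]. I know of no other proof.

### What is new

The contribution is the proof, which makes three changes.

1. Evaluation on matchings (Lemma 1) replaces the trace adjunction and duality arguments of [SW, §§4.1–4.2].
2. One short lemma (Lemma 2) proves convergence and turnback-killing for all infinite braids as in Theorem A. It replaces the separate arguments for the twist and the Jucys–Murphy braid in [SW, §§5, 6.1].
3. The attaching maps are identified as generators of cyclic groups. This removes the coherent cubes and chosen null-homotopies of [SW, §5.2], and the three diagram chases of [SW, §6.2].

The choice of $F_t$ and the cup-sliding argument in Step 1 of §4 are from [SW]. The full-twist isotopy, used only for the numerical range in Theorem A, is Rozansky's.

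The proofs of Theorems A and B occupy §§2–4. They assume only the basic properties of Khovanov spectra for tangles, and no earlier result about projectors, even at chain level. Sections 5 and 6 recover the applications [SW, Theorem 1.4, Corollary 1.5, Theorem 1.7]. There the Cartan formula replaces the obstruction theory of [SW, §7] and the computer calculations of [LOS].

## 2. Entries of a module

We use the following facts from [LLS1] and [LLS2, §§2, 4].

**(L1)** The objects of the spectral category $\mathcal H_{2n}$ are the matchings. A tangle diagram in a disc with holes has a multimodule over the arc algebras of its boundary circles. These spectra are bounded below, and their chains are Khovanov's arc rings and tangle complexes [Kh]. Closed diagrams give Lipshitz–Sarkar spectra. In our conventions the closure of $\tau^m$ gives the spectrum of the positive torus link $T(n,m)$, up to a degree shift.

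**(L2)** Gluing diagrams corresponds to derived tensor product, associatively and compatibly with chains. So any module can be inserted into a hole of a diagram, and insertion preserves colimits. Stacking, with unit $\mathbf 1$, is an example.

**(L3)** A crossing is the cofiber of a saddle, and Reidemeister moves give equivalences up to shift. In our normalization
$$\sigma_ie_i\simeq q^2\Sigma e_i.\tag{1}$$
Removing two crossings by a second Reidemeister move contributes $q\Sigma$. A third move contributes no shift.

For a crossingless diagram $a$, let $M(a)=\operatorname{Hom}(a,M)$ be the graded mapping spectrum. Its degree $j$ part $M(a)_j$ is the spectrum of maps $q^ja\to M$. For matchings $a$, we call these the *entries* of $M$.

**Lemma 1.**

*(a) Matchings are the free (representable) modules, and a circle contributes a factor $[2]$. Thus colimits and equivalences are computed entrywise.*

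*(b) For matchings $a,b$ we have $b(a)\simeq q^n[2]^r\mathbb S$, where $r$ is the number of circles formed by $b$ and the mirror of $a$. Its $\pi_0$ is the group of dotted cobordisms $a\to b$ modulo the relations of [BN]. It vanishes in negative degrees, and $b(a)_0$ is $\mathbb S$ if $a=b$ and $0$ otherwise.*

*(c) The spectrum $M(a)$ is $q^n$ times the closure of $M$ by the mirror of $a$. Consequently*
$$(Me_i)(a)\simeq M(ae_i),\qquad(e_iM)(a)\simeq M(e_ia).\tag{2}$$

*Proof.* Suppose a bounded-below module has homology concentrated in dimension $0$, and this homology is a sum of shifted representable modules over the arc ring. Lift the generators to $\pi_0$ by the Hurewicz theorem. By Whitehead's theorem, the resulting map from a sum of representables is an equivalence.

Applied to crossingless diagrams inside the disc, this gives (a). The same argument over $\mathbb S$ gives (b), with $\pi_0=H_0$. The degree claims hold because $r\le n$, with equality only for $a=b$.

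Applied to the mirror of $a$ drawn outside the disc, the argument gives (c), since tensoring with a representable module is evaluation. In each formula of (2), the two sides are the same closure of $M$. ∎

If a matching $a$ has no cap at $i$, then $ae_i$ is a matching other than $\mathbf 1$. If it has one, then $ae_i=[2]a$, so
$$(Me_i)(a)\simeq[2]M(a)\qquad\text{when $a$ has a cap at $i$.}\tag{3}$$
The same holds for cups and left multiplication.

A product of $r\ge1$ generators $e_i$ contains at most $r-1$ circles. Resolving the crossings therefore gives, for every word $\beta$ in the $\sigma_i$:
$$\operatorname{cofib}(\mathbf 1\to\beta)\text{ is built from cells }q^j\Sigma^rb\text{ with }j,r\ge1\text{ and }b\ne\mathbf 1.\tag{4}$$
This also holds for the colimit of an infinite word.

## 3. Proof of Theorem A

Let $\nu(M)$ be the lowest degree in which some entry $M(a)$ with $a\ne\mathbf 1$ is nonzero. By Lemma 1, $\nu(\mathbf 1)\ge1$.

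**Lemma 2.** *Suppose $\nu(M)\ge j$. Then $\nu(M\sigma_i)\ge j$. If the word $\beta$ contains every $\sigma_i$, then $\nu(M\beta)\ge j+1$.*

*Proof.* If $a$ has a cap at $i$, then (1) and (3) give
$$[2](M\sigma_i)(a)\simeq q^2\Sigma\,[2]M(a).$$
So $(M\sigma_i)(a)$ vanishes in degrees $\le j$. If $a$ has no cap at $i$, the first term of the cofiber sequence
$$qM(ae_i)\to M(a)\to(M\sigma_i)(a)$$
vanishes in degrees $\le j$.

Thus, in degrees $\le j$, multiplication by $\sigma_i$ erases the entries with a cap at $i$ and leaves the others unchanged. Every matching other than $\mathbf 1$ has a cap somewhere. ∎

**Convergence.** By Lemma 2, $\nu(\beta_t)$ is nondecreasing and tends to infinity. The cofiber of $\beta_t\to\beta_t\sigma_i$ has entries $q\Sigma\beta_t(ae_i)$, which vanish in degrees below $\nu(\beta_t)$. Put $P=\operatorname{colim}\beta_t$. Then $\beta_t\to P$ is an equivalence in degrees below $\nu(\beta_t)$, and
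$$P(a)=0\quad\text{for every matching }a\ne\mathbf 1.\tag{5}$$

**The projector axioms.** The cofiber of $\mathbf 1\to P$ lies in $\mathcal N$ by (4). By (2) and (5), $Pe_i=0=e_iP$. Every matching other than $\mathbf 1$ is a product of generators $e_i$, so $P$ kills $\mathcal N$ on both sides.

For the cell condition, note that each $P(a)_j$ is a finite spectrum, and is zero for $j<0$. Suppose $M$ has degreewise finite entries and vanishes below degree $j$. By Lemma 1(b), the evaluation map
$$\bigvee_a M(a)_j\wedge q^ja\to M$$
is an equivalence in degrees $\le j$. Its source has finitely many cells, all with shift $q^j$. Start with $M=P$ and repeat with the cofiber. This gives the required cell structure.

**Uniqueness and endomorphisms.** If $P'$ is another projector, then $P\to PP'\leftarrow P'$ are equivalences, because their cofibers vanish. By (5), $\operatorname{Hom}(-,P)$ vanishes on $\mathcal N$. Hence $\operatorname{End}(P)\simeq P(\mathbf 1)$. Using the twist as the model for $P$, Lemma 1(c) identifies this with $q^n\mathscr X(T(n,\infty))$.

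**The range for the twist.** Pulling a cup up through the full twist $\tau^n$ removes two kinks of type (1), and $2(n-2)$ pairs of crossings by second Reidemeister moves. So
$$\tau^{nk}e_i\simeq q^{2nk}\Sigma^{(2n-2)k}D,$$
where $D$ consists of a cup, a cap and a left-handed braid on $n-2$ strands. By (4), $D$ vanishes in negative degrees. Then (3) gives $\nu(\tau^{nk})\ge2nk+1$, and Lemma 2 gives $\nu(\tau^{nk+r})\ge2nk+r+1$. ∎

## 4. Proof of Theorem B

By Theorem A, $\operatorname{colim}F_t=QP_n$. This is equivalent to $P_n$, because $\operatorname{cofib}(\mathbf 1\to Q)\in\mathcal N$. That proves part 1.

**Lemma 3.**

*(a) For every matching $a$ and module $M$, restriction gives $\operatorname{Hom}(Qa,QM)\simeq(QM)(a)$.*

*(b) The map $\operatorname{Hom}(c_i,c_j)\to\operatorname{Hom}(Qc_i,Qc_j)$ is an equivalence in degrees $\le0$. It is surjective on $\pi_0$ in every degree.*

*Proof.* By (4), the cofiber of $\mathbf 1\to Q$ is built from cells $q^s\Sigma^rb$ with $s,r\ge1$, where $b\ne\mathbf 1$ has a vertical last strand. Such a $b$ has a cup at some $k\le n-2$, and so does $ba$. Since $e_kQ=0$, the cup version of (3) gives $(QM)(ba)=0$. This proves (a).

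The diagrams $bc_j$ contain no circles. So the entries of $\operatorname{cofib}(c_j\to Qc_j)$ lie in positive degrees and positive dimensions. Together with (a), this proves (b). ∎

### Step 1. The layers

We first show that
$$F_{t-2}\,e_{w_t}=0\qquad\text{if }w_t\ne w_{t-1}.\tag{6}$$
This is trivial for $t=1$. In general, the braid consists of one strand circling $n-1$ stationary strands. At the bottom of $\beta_{t-2}$, the cup of $e_{w_t}$ joins the two stationary strands that the moving strand is about to cross. On each earlier pass, the moving strand went over both or under both. So second Reidemeister moves pull the cup up to $P_{n-1}$, which kills it.

Put $L_t=F_t/F_{t-1}$. Then $L_0=C_0$, and $L_t=q\Sigma F_{t-1}e_{w_t}$ for $t\ge1$.

- If $w_t=w_{t-1}$, then (1) gives $L_t\simeq q^2\Sigma L_{t-1}$.
- If $w_t\ne w_{t-1}$, then (6) gives $L_t\simeq q\Sigma L_{t-1}e_{w_t}$. In this case $c_{w_{t-1}}e_{w_t}=c_{w_t}$.

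By induction, $L_t\simeq\Sigma^tC_t$. Choose any such equivalences, and let $\alpha_t:C_t\to C_{t-1}$ be the resulting attaching maps.

### Step 2. The attaching maps are forced

We prove $\alpha_t=\pm f_t$ by induction on $t\ge1$. Put $h(M)=\operatorname{Hom}(C_t,M)_0$. By Lemma 3(a), on all the modules considered below $h$ is just one degree of one entry:
$$h(M)=M(c_{w_t})_{d_t}.$$
The $d_s$ strictly increase. So Lemma 3(b) gives $h(C_t)=\mathbb S$, and $h(C_s)=0$ for $s>t$. By (5),
$$h(F_t)\simeq h(P_n)=0.$$
The boundary map $h(L_t)\to\Sigma h(F_{t-1})$ is therefore an equivalence. Substituting this into $F_{t-1}\to L_{t-1}\to\Sigma F_{t-2}$ gives a cofiber sequence
$$\mathbb S\xrightarrow{\ \alpha_t\ }h(C_{t-1})\longrightarrow\Sigma^{2-t}h(F_{t-2}).\tag{7}$$

*Suppose $w_t\ne w_{t-1}$.* The last term of (7) vanishes by (6) and (3). So the group $[C_t,C_{t-1}]=\pi_0h(C_{t-1})$ is infinite cyclic, generated by $\alpha_t$. By Lemmas 3(b) and 1(b), the saddle also generates it. Hence $\alpha_t=\pm f_t$.

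*Suppose $w_t=w_{t-1}$.* Then $h(F_{t-3})=0$. For $n\ge3$, this follows from (3) and from (6) applied to $t-1$. For $n=2$, it holds because entries of matchings vanish above degree $4$, while $d_t-d_s\ge5$ for $0\le s\le t-3$. So (7) gives an exact sequence
$$\mathbb Z\xrightarrow{\ \alpha_t\ }[C_t,C_{t-1}]\xrightarrow{\ \alpha_{t-1}\circ-\ }[C_t,C_{t-2}].$$

Now $f_{t-1}f_t=0$, because the saddle $f_{t-1}$ joins the two dotted sheets. For $n=2$ and $t>2$, use $(y+x)(y-x)=0$ instead. Since $\alpha_{t-1}=\pm f_{t-1}$, we get $f_t=m\alpha_t$ for some integer $m$.

It remains to see that $f_t$ is indivisible. Multiplication on the right by $e_{w_t}$ closes the cap into a circle. Precomposing with the birth of this circle and postcomposing with its death defines a homomorphism
$$[C_t,C_{t-1}]\to[Qc_{w_t},Qc_{w_t}]=\mathbb Z.$$
A dotted sphere evaluates to $1$ and an undotted sphere to $0$. So $y\mapsto1$ and $x\mapsto0$, and $f_t\mapsto1$. Hence $m=\pm1$.

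### Step 3. Signs and linearity

Since $[C_t,C_t]=\mathbb Z$, the equivalence $L_t\simeq\Sigma^tC_t$ is unique up to sign. Step 2 shows that $f_t$ has infinite order. So, successively in $t$, exactly one choice of sign gives $\alpha_t=f_t$.

Finally, stack one more copy of $Q$ on top of all the objects, maps and homotopies above, and let $\operatorname{End}(P_{n-1})$ act on that copy. Everything is then linear. The linear equivalence $Q\iota:Q\to QQ$ identifies the result with the original filtration $F_t$ and the original sequence $(C_t,f_t)$. ∎

## 5. Lifting Hogancamp's endomorphisms

Put $\mathcal E_n=\operatorname{End}(P_n)$. The chains of $P_n$ satisfy the projector axioms, so they form the Cooper–Krushkal projector $P_n^{\mathbb Z}$. Taking chains gives a ring map $H\mathbb Z\wedge\mathcal E_n\to\operatorname{End}(P_n^{\mathbb Z})$. It is an equivalence, since restriction along $\iota$ identifies both sides with the chains of $P_n(\mathbf 1)$. So a chain endomorphism lifts to spectra exactly when its class lies in the Hurewicz image of $\mathcal E_n$.

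Let $U_n:q^{2n}\Sigma^{2n-2}P_n^{\mathbb Z}\to P_n^{\mathbb Z}$ be Hogancamp's map [H]. Write
$$X(\eta2,m)=(S^m\vee S^{m+1})\cup_{(\eta,2)}e^{m+2},\qquad X({}_2\eta,m)=S^m\cup_2e^{m+1}\cup_\eta e^{m+2}.$$

**Theorem C.** *The map $U_2$ lifts to $P_2$. The map $U_3^k$ lifts to $P_3$ if and only if $k$ is even. The spectra $(\mathcal E_3)_j=\mathscr X^{j-3}(T(3,\infty))$ are as conjectured in [LOS]. The nonzero ones are:*

| $j$ | $(\mathcal E_3)_j$ |
|---|---|
| $0,\ 2$ | $S^0$ |
| $4$ | $S^2$ |
| $6$ | $X({}_2\eta,2)$ |
| $6k+2$, $k\ge1$ | $S^{4k-1}\vee S^{4k}$ |
| $6k+4$, $k\ge1$ | $S^{4k+1}\vee S^{4k+2}$ |
| $6k$, $k\ge2$ even | $X(\eta2,4k-3)\vee S^{4k}$ |
| $6k$, $k\ge3$ odd | $S^{4k-3}\vee X({}_2\eta,4k-2)$ |

The row $j=6$ agrees with [SW, Theorem 8.6]. It is misprinted in [SW, Corollary 1.5].

We use three earlier results.

**(K1)** [H] The complex $\operatorname{End}(P_n^{\mathbb Z})$ is $\mathbb Z[u_1,\dots,u_n]$-linearly homotopy equivalent to
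$$W_n=\mathbb Z[u_1,\dots,u_n]/(u_1^2)\otimes\Lambda[\xi_2,\dots,\xi_n].$$
Each $u_k$ acts by composition with an endomorphism, which for $u_n$ is $U_n$. The (dimension, degree) of $u_k$ is $(2k-2,2k)$, and that of $\xi_k$ is $(2k-1,2k+2)$. The differential satisfies $d1=0$ and $d\xi_k\in2u_1u_k+\mathbb Z[u_2,\dots,u_{k-1}]$. No Leibniz rule is assumed.

**(K2)** [T, CLSS] The integral homology groups of $\mathscr X(T(3,\infty))$ are those of the spectra in the table.

**(K3)** The operation $\mathrm{Sq}^2:Kh^{2,11}(T(3,4);\mathbb F_2)\to Kh^{4,11}(T(3,4);\mathbb F_2)$ is nonzero [LS]. This is computed by hand in [JLS, §6.1].

*Proof of Theorem C.* In degree $4$, $W_2$ is $\mathbb Zu_2$. So $(\mathcal E_2)_4\simeq S^2$, and $U_2$ lifts.

For $n=3$, put $u=u_3$, $v=u_1u_2$ and $\xi=\xi_2$. Modulo $2$, the gradings force
$$d\xi=0,\qquad d\xi_3=\lambda_1u_2^2,\qquad d(\xi\xi_3)=(\lambda_2u_2^2+\lambda_3u_1u)\xi+\lambda_4v\xi_3,$$
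with $\lambda_i\in\mathbb F_2$. By (K2), the cycles $u_2^k$ and $u_2^k\xi$ lie in vanishing homology groups for large $k$. Hence $\lambda_1=\lambda_2=1$, and $d^2=0$ gives $\lambda_4=0$. The two relations are now monic quadratics in $u_2$. So $H_*(\mathcal E_3;\mathbb F_2)$ is free over $\mathbb F_2[u]$ on $\{1,u_1,u_2,v\}\cdot\{1,\xi\}$.

Let $\mathrm{Sq}_*$ be the homology operation dual to $\mathrm{Sq}^2$. The range in Theorem A gives $(\mathcal E_3)_6\simeq\mathscr X^{11}(T(3,4))$, so $\mathrm{Sq}_*u=v$ by (K3). Also $\mathrm{Sq}_*\xi=0$, because its target group is zero. The class $u$ is integral and commutes with $v$. The Cartan formula in the ring spectrum $\mathcal E_3$ therefore gives
$$\mathrm{Sq}_*(u^k)=k\,u^{k-1}v,\qquad \mathrm{Sq}_*(u^{k-1}\xi)=(k-1)\,u^{k-2}v\xi.\tag{8}$$
Since $\mathrm{Sq}_*$ vanishes on the Hurewicz image, $U_3^k$ does not lift for odd $k$.

In degree $0$ and in degrees not divisible by $6$, the homology is free and lies in at most two adjacent dimensions. So the spectrum is a wedge of spheres. Degree $6$ follows from (K2) and (K3).

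In degree $6k$ with $k\ge2$, put $m=4k-3$. By (K2), there is a cell structure
$$(S^m\vee S^{m+1})\cup_{(\epsilon\eta,\,2)}e^{m+2}\cup_{(\gamma\eta^2,\,\epsilon'\eta)}e^{m+3}.$$
The four cells carry the classes $u^{k-2}v\xi$, $u^{k-1}v$, $u^{k-1}\xi$ and $u^k$. Since $\mathrm{Sq}^2$ detects $\eta$, (8) gives $\epsilon\equiv k-1$ and $\epsilon'\equiv k$ modulo $2$.

If $k$ is even, the top attaching map is $\gamma\,(\eta,2)\circ\eta$, which is null once $e^{m+2}$ is attached. So the top cell splits off, and $U_3^k$ lifts.

If $k$ is odd, apply the triangular automorphism of $S^m\vee S^{m+1}$ with off-diagonal entry $\gamma\eta$. It fixes $(0,2)$ and carries $(\gamma\eta^2,\eta)$ to $(0,\eta)$. So $S^m$ splits off. This completes the table. ∎

## 6. Topological Hochschild homology

Let $K$ consist of two vertical strands encircled by a loop. Let $K'$ consist of two vertical strands and a split loop. Their closures in $S^1\times S^2$ are isotopic, since the loop slides off across the other side of $S^2$.

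**Theorem D.** *The graded spectra $\mathrm{THH}(\mathcal H_2;K)$ and $\mathrm{THH}(\mathcal H_2;K')$ are not equivalent, even after shifts.*

*Proof.* We first compare THH with a closure of $P_2$, and then compare Steenrod squares.

The $\mathcal H_2$-bimodule of a $(2,2)$-tangle is obtained by drawing it radially in an annulus. By (L2), this extends to a colimit-preserving functor on $\mathcal D_2$. Let $\Theta(M)$ be THH of the bimodule of $M$. Put $e=e_1$. The underlying spectrum of that bimodule is a shift of $M(e)$, so $\Theta(P_2M)=0$.

Let $R=\operatorname{End}(e)$, so $\pi_0R=\mathbb Z[x,y]/(x^2,y^2)$. The bimodule of $e$ is free of rank one. Hence, up to degree shifts, the $R$-modules $\Theta(e)$ and $e(\mathbf 1)$ both have homology $\pi_0R/(x-y)$, in dimension $0$.

There is only one bounded-below $R$-module $V$ with this homology. Indeed, the Hurewicz theorem gives a map
$$\operatorname{cofib}(x-y:q^2R\to R)\to V,$$
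which identifies $V$ with the truncation of this cofiber to degrees $\le2$.

Every $N\in\mathcal N$ satisfies $N\simeq N(e)\otimes_Re$, since this holds for $e$ and is preserved by shifts and colimits. So after a fixed shift, $\Theta(N)\simeq N(\mathbf 1)$ on $\mathcal N$. Taking $N$ to be the fiber of $M\to P_2M$ gives a cofiber sequence
$$\Theta(M)\to M(\mathbf 1)\to(P_2M)(\mathbf 1).$$
For a tangle $M$, the middle term vanishes in all but finitely many degrees. It therefore suffices to show that $\mathrm{Sq}_*$ vanishes on $(P_2K')(\mathbf 1)$, but is nonzero on $(P_2K)(\mathbf 1)$ in infinitely many degrees.

We have $(P_2K')(\mathbf 1)=[2]\mathcal E_2$. The complex $W_2/2$ has zero differential and occupies at most two adjacent dimensions in each degree. So $\mathrm{Sq}_*=0$ here.

Up to shift, $(P_2K)(\mathbf 1)$ is $Z=F_4(\mathbf 1)$, for the filtration of Theorem B with $n=3$. Its pieces are as follows.

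- $F_1(\mathbf 1)\simeq\mathcal E_2$, by a first Reidemeister move.
- $C_2(\mathbf 1)=C_3(\mathbf 1)=0$, since both are shifts of $Q(e_1e_2)=0$.
- $C_4(\mathbf 1)\simeq q^6\mathcal E_2$, by Lemma 1(c).

This gives a cofiber sequence of $\mathcal E_2$-modules
$$q^6\Sigma^3\mathcal E_2\to\mathcal E_2\to Z.$$
The first map is multiplication by a homotopy class whose Hurewicz image lies in $H_3((\mathcal E_2)_6;\mathbb Z)=0$. So $\mathcal E_2\to Z$ is injective on mod $2$ homology.

Since $d_5=7$, we have $Z_6\simeq(\mathcal E_3)_6$. So there is a class $z\in H_4(Z_6;\mathbb F_2)$ with $\mathrm{Sq}_*z=u_1u_2$. The class $u_2$ is in the Hurewicz image, so
$$\mathrm{Sq}_*(u_2^kz)=u_1u_2^{k+1}\ne0\qquad\text{for every }k\ge0.\qquad∎$$

## References

- [BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).
- [CK] B. Cooper and V. Krushkal, *Categorification of the Jones–Wenzl projectors*, Quantum Topol. 3 (2012).
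- [CLSS] A. Chandler, A. Lowrance, R. Sazdanovic and V. Summers, *Torsion in thin regions of Khovanov homology*, arXiv:1903.05760.
- [H] M. Hogancamp, *A polynomial action on colored $\mathfrak{sl}_2$ link homology*, arXiv:1405.2574.
- [IW] G. Islambouli and M. Willis, *The Khovanov homology of infinite braids*, Quantum Topol. 9 (2018).
- [JLS] D. Jones, A. Lobb and D. Schütz, *An $\mathfrak{sl}_n$ stable homotopy type for matched diagrams*, arXiv:1506.07725.
- [Kh] M. Khovanov, *A functor-valued invariant of tangles*, Algebr. Geom. Topol. 2 (2002).
- [LLS1] T. Lawson, R. Lipshitz and S. Sarkar, *Khovanov spectra for tangles*, arXiv:1706.02346.
- [LLS2] T. Lawson, R. Lipshitz and S. Sarkar, *Homotopy functoriality for Khovanov spectra*, arXiv:2104.12907.
- [LOS] A. Lobb, P. Orson and D. Schütz, *A Khovanov stable homotopy type for colored links*, Algebr. Geom. Topol. 17 (2017).
- [LS] R. Lipshitz and S. Sarkar, *A Steenrod square on Khovanov homology*, J. Topol. 7 (2014).
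- [R] L. Rozansky, *An infinite torus braid yields a categorified Jones–Wenzl projector*, arXiv:1005.3266.
- [SW] M. Stoffregen and M. Willis, *Jones–Wenzl projectors and the Khovanov homotopy of the infinite twist*, Quantum Topol. (2025), doi:10.4171/QT/246. Numbering follows arXiv:2402.10332.
- [T] P. Turner, *A spectral sequence for Khovanov homology with an application to (3,q)-torus links*, arXiv:math/0606369.
- [W] M. Willis, *Stabilization of the Khovanov homotopy type of torus links*, arXiv:1511.02742.
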